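\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calM}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\To}{\Rightarrow}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\SDI}[1]{\textup{(SDI${}_{#1}$)}}

\begin{document}

\title[Rank-based inclusions and MaxWeight-$\alpha$]{Rank-based inclusions and the delay conjectures for MaxWeight-$\alpha$ in an input-queued switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

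\begin{abstract}
Keslassy and McKeown conjectured that the mean delay in an input-queued switch under MaxWeight-$\alpha$ decreases as $\alpha$ decreases. Shah and Wischik conjectured that the policy obtained formally at $\alpha=0$ is optimal in heavy traffic. We disprove both conjectures. We also prove that, for symmetric traffic and any number of ports, MaxWeight-$\alpha$ does become heavy traffic optimal among all policies as $\alpha\to0$, and that in a large switch the optimal delay is asymptotically half that of MaxWeight. The proofs describe the port loads by a stochastic differential inclusion in which idleness is assigned according to rank.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $n\times n$ input-queued switch with all ports heavily loaded. Packets travelling from input $i$ to output $j$ wait in a queue of length $Q_{ij}$. In each time slot a scheduler matches inputs to outputs, and every matched nonempty queue releases a packet. The MaxWeight-$\al$ policy, or MW-$\al$, chooses a matching of greatest weight, where queue $(i,j)$ weighs $Q_{ij}^\al$. All $\al>0$ give the same stability region, so one would like to choose $\al$ by comparing delays. Two conjectures address this choice.
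\begin{itemize}
\item[(KM)] The mean delay under MW-$\al$ decreases as $\al$ decreases. This is due to Keslassy and McKeown \cite{KM}, and is Conjecture 3.1 in \cite{SW12}.
\item[(SW)] The formal limit of MW-$\al$ as $\al\to0$ is optimal in heavy traffic. This policy chooses, among the matchings of maximum size, one that maximizes the sum of $\log Q_{ij}$. The conjecture is due to Shah and Wischik \cite{SW06}, \cite[Section 8]{SW12}.
\end{itemize}

With a single bottleneck, every $\al$ is heavy traffic optimal \cite{Sto}. With all ports loaded, Shah and Wischik \cite{SW12} proved state space collapse to a cone that depends on $\al$, and gave evidence for the conjectures from the fluid model. For $\al=1$, Kang and Williams \cite{KW} found the diffusion limit. Maguluri and Srikant \cite{MS} computed the limiting stationary mean for $\al=1$, which is nearly twice their lower bound for arbitrary policies. An optimal policy for the symmetric $2\times2$ switch was found by Lu et al.\ \cite{Lu}. For $\al\ne1$ the cone has curved faces, and uniqueness of reflecting Brownian motion in such a cone is a known obstacle \cite{Cos}.

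Our goal is to decide both conjectures, and to prove a version of the principle behind them. We show that for any $\al\le1<\al'$ there is a $2\times2$ switch in which MW-$\al'$ has strictly smaller heavy traffic delay than MW-$\al$. This includes the policy in (SW), so both conjectures are false. For symmetric traffic, on the other hand, we show that $\al\to0$ is optimal among all policies, for every $n$. The optimal delay meets the lower bound of \cite{MS} asymptotically as $n\to\infty$.

The method comes from the work of Atar and Ichiba \cite{AI} on load balancing. They relax a rank-dependent drift to its convex hull at ties. The resulting stochastic differential inclusion (SDI) survives weak limits with no estimate on collisions, and the rearrangement inequality shows that it still has a unique solution. In the switch, the quantity that is allocated by rank turns out to be \emph{idleness}. Let $r_i$ and $c_j$ be the row and column sums of $Q$. As $\al\to0$, their heavy traffic dynamics become
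\begin{equation}\label{intro}
d(r,c)\in dX+\conv\{(e_i,e_j):r_i=\min r,\ c_j=\min c\}\,dL,
\end{equation}
where $X$ is a Brownian motion and the clock $L$ runs only when some port is empty. Thus an empty input makes the lightest output idle, and conversely. For $\al>0$ the rule is the same, but the clock can run before a port empties. Our estimates for $\al>0$ apply to every solution of the inclusion, so uniqueness in a curved cone is never needed.

The optimality proof adapts the majorization idea familiar from shortest queue routing \cite{Win}; see \cite{McS} for a related Brownian problem. It uses a comparison argument in the manner of \cite{HR}. Our drift estimates follow \cite{Haj,ES,DW}. Simulations that favor a port-weighted rule over the policy in (SW) appear in \cite{GSS}. For the different question of joint scaling in $n$ and the load, see \cite{AW} and its references.

\subsection{Notation}
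Let $H=\{x=(r,c)\in\R^n\times\R^n:\sum_ir_i=\sum_jc_j\}$, write $T(x)$ for the common sum, and let $H_+$ be the nonnegative part of $H$. For an $n\times n$ matrix $q$, $w(q)\in H$ is its vector of row and column sums, and $\|q\|_p$ is its entrywise $\ell^p$ norm. Powers and inner products of matrices are entrywise. With $e_i$ the standard basis of $\R^n$, put $a_{ij}=(e_i,e_j)$. These vectors span $H$. A matrix of the form $(u_i+v_j)$ is called \emph{additive}. Weak convergence is written $\To$. Constants $C,C'$ are positive and may change from line to line.

\section{Model and main results}

\subsection{The switch model}
Fix $n\ge2$. The queue lengths evolve by
\[
Q(\tau+1)=[Q(\tau)-S(\tau)]^++A(\tau+1),\qquad\tau=0,1,\ldots,
\]
where $S(\tau)$ is a permutation matrix. The arrivals $A_{ij}(\tau)$ are nonnegative integers, independent over $i,j,\tau$ and identically distributed in $\tau$. A \emph{policy} chooses $S(\tau)$ from the past, possibly with randomization.

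For $\al>0$, MW-$\al$ maximizes $S\cdot Q^\al$. We write MW-$0$ for the policy in (SW). It maximizes the number of nonempty queues served and, subject to that, the product of their lengths. We analyze MW-$0$ only for $n=2$. Ties are broken by any fixed, possibly randomized, function of the state.

The port loads $W=w(Q)$ satisfy
\begin{equation}\label{bal}
W(\tau)=W(0)+\sum_{s=1}^\tau\big(w(A(s))-\mathbf 1\big)+\sum_{i,j}a_{ij}\sum_{s<\tau}S_{ij}(s)1_{\{Q_{ij}(s)=0\}}.
\end{equation}
The last sum counts the slots in which queue $(i,j)$ \emph{idles}.

\subsection{The heavy traffic scaling}
The systems are indexed by $\eps\downarrow0$. Arrivals are bounded uniformly in $\eps$, and
\[
\lambda^\eps_{ij}:=\E A_{ij}\to\lambda_{ij}>0,\qquad
\operatorname{Var}A_{ij}\to\sig_{ij}^2>0,\qquad
w(\lambda^\eps)=\mathbf 1-\eps\theta,
\]
where $\theta\in H$ has positive coordinates. Thus $\lambda$ is doubly stochastic. The traffic is \emph{symmetric} if all $\sig_{ij}$ have a common value $\sig_0$ and all coordinates of $\theta$ have a common value $\theta_0$. Uniform Bernoulli traffic is an example.

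Under MW-$\al$ the chain has a unique stationary law (see Section \ref{sec4}). For the stationary chain, put
\[
\hat W^\eps(t)=\eps W(\lfloor t/\eps^2\rfloor),\qquad m_\al(\eps)=\eps\,\E\sum_{i,j}Q_{ij}.
\]
By Little's law, comparing $m_\al(\eps)$ amounts to comparing mean delays. The best achievable value is
\[
m_*(\eps)=\eps\inf\,\liminf_{\tau\to\infty}\E\sum_{i,j}Q_{ij}(\tau),
\]
where the infimum is over all policies and initial laws.

\subsection{The rank-based SDI}
For $\al>0$ let
\[
\calM_\al=\{q\ge0:q^\al\text{ is additive}\},\quad D_\al=w(\calM_\al),\quad
F^\al_{ij}=w(\{q\in\calM_\al:q_{ij}=0\}).
\]
For $\al=0$ let
\[
D_0=H_+,\qquad F^0_{ij}=\{(r,c)\in H_+:r_i=\min r,\ c_j=\min c,\ r_ic_j=0\}.
\]
These are closed cones. Let $X(t)=\sum_{ij}a_{ij}\sig_{ij}B_{ij}(t)-\theta t$, where $(B_{ij})$ is a standard Brownian motion in dimension $n^2$ with respect to some filtration. A solution of the inclusion is a continuous adapted pair $(W,U)$, with each $U_{ij}$ nondecreasing from $0$, such that
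\begin{equation}\tag{SDI${}_\al$}
W(t)=W(0)+X(t)+\sum_{i,j}a_{ij}U_{ij}(t)\in D_\al,\qquad
\int_0^\infty1_{\{W\notin F^\al_{ij}\}}\,dU_{ij}=0.
\end{equation}
We write $W=(r,c)$ and $L=\sum_{ij}U_{ij}$. For $\al=0$ this is \eqref{intro}. A solution is \emph{stationary} if the joint law of $W$ and the increments of $(X,U)$ is invariant under time shifts. It may then be extended to $t\in\R$. The inclusion also makes sense when some $\sig_{ij}$ vanish, and we allow this where indicated.

\subsection{Results}

\begin{theorem}\label{th1}
i. \SDI0 has a stationary solution. The law of $W$ is unique, and $\gamma:=\E T(W(0))$ is finite.

ii. For $\al>0$, the family $\hat W^\eps$ is $C$-tight and its limit points are stationary solutions of \SDI\al. As $\al\to0$ these limit points converge in law to the process in part i, and
\[
\lim_{\al\to0}\limsup_{\eps\to0}|m_\al(\eps)-\gamma|=0.
\]

iii. For $n=2$ and MW-$0$, $\hat W^\eps\To W$ and $m_0(\eps)\to\gamma$.
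\end{theorem}

\begin{theorem}\label{th2}
Let the traffic be symmetric. Then $m_*(\eps)\to\gamma$, and hence
\[
\lim_{\al\to0}\limsup_{\eps\to0}\frac{m_\al(\eps)}{m_*(\eps)}=1.
\]
Moreover, $\gamma=g_n\,n^2\sig_0^2/\theta_0$, where $g_n\ge1/2$ depends only on $n$ and $g_n\to1/2$.
\end{theorem}

For MW-$1$ the constant corresponding to $g_n$ is $1-1/(2n)$ \cite{MS}.

\begin{theorem}\label{th3}
Let $0\le\al\le1<\al'$. There is traffic for the $2\times2$ switch, satisfying the assumptions above, for which
\[
\limsup_{\eps\to0}m_{\al'}(\eps)<\liminf_{\eps\to0}m_\al(\eps).
\]
In particular, \textup{(KM)} and \textup{(SW)} are false.
\end{theorem}

Remark \ref{finite} shows that (SW) also fails on a finite diffusion horizon. The example has unequal loads and batch arrivals at one queue. We do not decide whether delay is monotone in $\al$ under symmetric traffic, or whether MW-$0$ itself attains $\gamma$ when $n\ge3$.

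\subsection{Proof outline}
There are four steps, which are assembled in Section \ref{sec7}.

\noindent 1. Uniqueness for \SDI0 is obtained from the rearrangement inequality (Section \ref{sec3}).

\noindent 2. Limits of the switch solve \SDI\al, and stationary solutions are stable under changes of the data (Section \ref{sec4}).

\noindent 3. In symmetric traffic, the partial sums of the ranked loads under \SDI0 are dominated by those under any other allocation of idleness (Section \ref{sec5}).

\noindent 4. For a $2\times2$ inclusion driven by one Brownian motion, the stationary mean is governed by a rare event. That event is exponentially less likely when $\al>1$ (Section \ref{sec6}).

\section{SDI uniqueness}\label{sec3}

Call $(r,c)\in H_+$ \emph{regular} if $r$ and $c$ each have at most one zero coordinate.

\begin{proposition}\label{uniq}
Two solutions of \SDI0 with the same $X$ and the same regular initial state have the same $W$. All stationary solutions have the same law of $W$.
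\end{proposition}

\begin{proof}
Each $r_i$ dominates the Skorokhod reflection of $r_i(0)+X_i$, where $X_i$ is the $i$th row coordinate of $X$. The $X_i$ are independent. By Girsanov's theorem and the polarity of points for planar Brownian motion, two of these reflections never vanish together at a positive time. The same is true of columns. So every solution is regular at all positive times.

Suppose that $W$ and $\tilde W$ agree on $[0,t]$. It suffices to show, path by path, that they agree slightly beyond $t$.

Assume first that all $c_j(t)>0$. For a while, row $i$ is then pushed only when $r_i=0$. By Skorokhod's lemma the two solutions have the same rows and the same $dL$. Their columns are pushed by $\beta\,dL$ and $\tilde\beta\,dL$, where $\beta$ and $\tilde\beta$ are probability vectors supported on the minimal coordinates of $c$ and $\tilde c$. Therefore $c\cdot\beta\le c\cdot\tilde\beta$ and $\tilde c\cdot\tilde\beta\le\tilde c\cdot\beta$, which gives
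\[
\tfrac12\,d|c-\tilde c|^2=(c-\tilde c)\cdot(\beta-\tilde\beta)\,dL\le0.
\]
This is the argument of \cite{AI}, with $dL$ replacing $dt$. The case where all $r_i(t)>0$ is the same.

In the remaining case, exactly one row $i$ and one column $j$ vanish at $t$. They remain the unique minima for a while, so only $U_{ij}$ moves. It is determined by Skorokhod's lemma applied to $r_i\wedge c_j$. This proves the first assertion.

A stationary solution has a regular initial state. By the Yamada--Watanabe argument, $W$ is Markov. It spends zero time on the boundary of $H_+$, by the occupation formula, and it moves as a nondegenerate Brownian motion in the interior. An invariant set of positive stationary measure therefore contains Lebesgue almost every point of $H_+$. Hence every stationary solution is ergodic. Since a mixture of stationary solutions is a stationary solution, their laws coincide.
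\end{proof}

\section{Diffusion limits}\label{sec4}

\begin{proposition}\label{lim}
i. Let $\al>0$, or let $\al=0$ and $n=2$. Then $\hat W^\eps$ is $C$-tight, its limit points are stationary solutions of \SDI\al, and $m_\al(\eps)$ converges to $\E T(W(0))$ along every convergent subsequence.

ii. Fix $\theta$. Let $W^k$ be stationary solutions of \SDI{\al_k} with coefficients $\sig^k\to\sig$, where $\sig$ may have zero entries. Suppose that $\al_k=\al$ for all $k$, or that $\al_k\to\al=0$. Then $W^k$ is tight, its limit points are stationary solutions of \SDI\al, and the means converge along convergent subsequences.
\end{proposition}

\subsection{Geometry}

\begin{lemma}\label{faces}
i. If $\al>0$ and $x=(r,c)\in F^\al_{ij}$, then $r_i=\min r$, $c_j=\min c$ and $r_i\wedge c_j\le n2^{-1/\al}T(x)$.

ii. If $n=2$ and queue $(i,j)$ idles under MW-$0$, then $w(Q)\in F^0_{ij}$.
\end{lemma}

\begin{proof}
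i. Write $x=w(q)$ and $q_{kl}^\al=u_k+v_l$, normalized by $u_i=v_j=0$. Then $u,v\ge0$, so row $i$ and column $j$ are minimal. If $\bar u,\bar v$ are the largest coordinates, then $r_i\le n\bar v^{1/\al}$, $c_j\le n\bar u^{1/\al}$ and $T(x)\ge(\bar u+\bar v)^{1/\al}$.

ii. Both matchings contain an empty queue, so some row or column is empty. The policy serves the longer of the other two queues, and the claim follows.
\end{proof}

For $\al>0$ and any real matrix $q$, set
\begin{equation}\label{Phi}
\Phi(w(q))=\max\{q\cdot h:\ h\ge0\text{ additive},\ \|h\|_{1+1/\al}\le1\}.
\end{equation}
Since $q\cdot(u_i+v_j)=u\cdot r+v\cdot c$, this defines a convex function on $H$, positively homogeneous of degree one and positive on $H_+\setminus\{0\}$. Where $\Phi>0$, strict convexity of the norm makes the maximizer $h$ unique. There $\Phi$ is $C^1$ and
\begin{equation}\label{grad}
a_{ij}\cdot\nabla\Phi=h_{ij}\ge0.
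\end{equation}
For $q\ge0$, H\"older's inequality shows that
\[
\Delta(q):=\|q\|_{1+\al}-\Phi(w(q))
\]
is nonnegative and vanishes exactly on $\calM_\al$. For $q\in\calM_\al\setminus\{0\}$, $h$ is proportional to $q^\al$.

\begin{lemma}\label{lyap}
For each $\al\ge0$ there is a function $V$ on $H$, smooth away from $0$ and positively homogeneous of degree one, such that
\[
V>0\text{ and }\theta\cdot\nabla V>0\text{ on }H_+\setminus\{0\},\qquad
a_{ij}\cdot\nabla V<0\text{ on }F^\al_{ij}\setminus\{0\}.
\]
The function for $\al=0$ works for all sufficiently small $\al$.
\end{lemma}

\begin{proof}
Use $\Phi$, taking the parameter in \eqref{Phi} to be $1$ if $\al=0$. Since $\theta=w(q)$ for some strictly positive $q$, \eqref{grad} gives $\theta\cdot\nabla\Phi>0$.

We claim that $h_{ij}=0$ on $F^\al_{ij}\setminus\{0\}$. For $\al>0$ this follows from $h\propto q^\al$. Let $\al=0$ and $h=(u_k+v_l)$. If $v_j>v_l$, exchanging these two numbers preserves the norm and does not decrease $v\cdot c$, which contradicts uniqueness of $h$. Thus $v_j$ is minimal, and so is $u_i$. Say $r_i=0$. If $h_{ij}>0$, a small decrease of $u_i$ keeps $h\ge0$, lowers the norm and preserves the objective. This is impossible at a maximizer, proving the claim.

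For small $\delta>0$, $\Phi-\delta T$ now satisfies all the strict inequalities. Approximate it in $C^1$ by a smooth function near the intersection of $H_+$ with the unit sphere, and extend homogeneously. The last assertion follows by compactness from Lemma \ref{faces}(i).
\end{proof}

\subsection{Stationary estimates}
We use the standard drift bound: if a nonnegative function of a stationary process has drift at most $-f+g$, with $f,g\ge0$, then $\E f\le\E g$ (see, e.g., \cite{GZ}).

Let $\al>0$. The gradient $p(q)$ of $\|q\|_{1+\al}$ is proportional to $q^\al$, and so vanishes at empty queues. Thus the one-step drift of $\|Q\|_{1+\al}$ is
\[
p(Q)\cdot\lambda^\eps-\max_Sp(Q)\cdot S+o(1),\qquad|Q|\to\infty.
\]
For fixed $\eps$ this is bounded above by a negative constant for large $|Q|$, because the line sums of $\lambda^\eps$ are less than one. The empty state is accessible from every state. Foster's criterion therefore gives a unique stationary law.

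\begin{lemma}\label{ssc}
Let $\al>0$. For each $\eta>0$ there are $a,C>0$ such that, for all small $\eps$, the stationary chain satisfies $\E\exp\{a(\Delta(Q)-\eta T(W))\}\le C$.
\end{lemma}

\begin{proof}
Put $g(q)=\max_Sp(q)\cdot(S-\lambda)\ge0$. The matrix $\lambda$ is a mixture of all permutation matrices with positive weights. If $g(q)=0$, all matchings therefore have the same weight. Comparing matchings that differ by a transposition shows that $q^\al$ is then additive. By compactness and homogeneity, $g\ge g_\eta>0$ on $\{q\ne0:\Delta(q)\ge\eta T(w(q))\}$.

For additive $h$ one has $h\cdot(\lambda-S)=0$. By \eqref{grad}, idleness does not lower $\Phi$. Hence the drift of $Y=\Delta(Q)-\eta T(W)$ is at most $-g(Q)+o(1)$ as $|Q|\to\infty$ and $\eps\to0$. It is thus at most $-g_\eta/2$ when $Y$ exceeds a constant and $\eps$ is small. As $Y$ has bounded increments, for small $a$ the drift of $e^{aY}$ is at most $-C'e^{aY}+C$. Apply the drift bound.
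\end{proof}

\begin{lemma}\label{mom}
In Proposition \ref{lim}(i), $\limsup_\eps\E|\hat W^\eps(0)|^2<\infty$. In part (ii), $\sup_k\E|W^k(0)|^2<\infty$.
\end{lemma}

\begin{proof}
Let $\al>0$. By compactness, for small $\eta$ we have $a_{ij}\cdot\nabla V(w(q))\le0$ whenever $q_{ij}=0$ and $\Delta(q)<2\eta T(w(q))$. Let $\mathcal B=\{\Delta(Q)\ge2\eta T(W)\}$. For MW-$0$, Lemma \ref{faces}(ii) allows us to take $\mathcal B=\emptyset$. By Taylor's formula and \eqref{bal}, the drift of $V(W)^3$ is at most
\begin{equation}\label{cubic}
-2C'\eps V^2+C(1+V)+CV^21_{\mathcal B}\le-C'\eps V^2+C/\eps+CV^21_{\mathcal B}.
\end{equation}
For MW-$0$ this also gives the unique stationary law. Lemma \ref{ssc} bounds $\E[V^21_{\mathcal B}]$ uniformly in $\eps$, and the first assertion follows.

For a solution of the inclusion, the pushing terms in It\^o's formula for $V^3$ are nonpositive. The remaining drift is at most $-C'V^2+C$. By Lemma \ref{lyap}, one function $V$ serves for all large $k$.
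\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{tight}
Fix $\al\ge0$. Let $W^k=W^k(0)+X^k+\sum a_{ij}U^k_{ij}$ be c\`adl\`ag, with $U^k$ nondecreasing from $0$. Suppose that $X^k$ is $C$-tight, and that $W^k(0)$ and each $U^k(t)$ are tight. Suppose also that the following tend to zero in probability, uniformly on compact time intervals: the jumps of $U^k$; $\dist(W^k,D_\al)$; and $\dist(W^k,F^\al_{ij})$ on the support of $dU^k_{ij}$. Then $(W^k,X^k,U^k)$ is $C$-tight, and every limit satisfies the relations in \SDI\al.
\end{lemma}

\begin{proof}
The relations are preserved under locally uniform limits, because $\int\dist(W^k,F^\al_{ij})\,dU^k_{ij}$ passes to the limit. It remains to control the modulus of continuity of $L^k=\sum U^k_{ij}$.

We claim that for bounded paths, the increment of $L^k$ on an interval tends to zero with the three errors and the oscillation of $X^k$ on that interval. If not, reparametrize a violating sequence of paths by $L^k$ and take a limit. This gives a Lipschitz solution $x(t)=x(0)+\sum a_{ij}u_{ij}(t)$ on some $[0,\eta]$, with zero input and $\sum u_{ij}(t)=t$. In particular $x(t)\in\bigcup F^\al_{ij}$ throughout. By starting slightly later we may assume $x(0)\ne0$.

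Let $\al=0$. At almost every time, the minimal rows all have the same derivative as $\min r$, and these derivatives sum to one. Hence $\min r(t)\ge t/n$, and likewise $\min c(t)\ge t/n$. This is a contradiction.

Let $\al>0$, and write $x(t)=w(q(t))$ with $q(t)\in\calM_\al$. Since $h_{ij}=0$ on $F^\al_{ij}$, the quantity $\Phi(x(t))=\|q(t)\|_{1+\al}$ is constant. With $h$ the maximizer at $x(0)$,
\[
q(t)\cdot h=q(0)\cdot h+u(t)\cdot h\ge\|q(t)\|_{1+\al}.
\]
Equality in H\"older's inequality forces $q(t)=q(0)$, although $T(x(t))=T(x(0))+t$. This proves the claim, and $C$-tightness follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lim}]
For (i), scale \eqref{bal}. Its input converges to $X$ by Donsker's theorem, and the initial states are tight by Lemma \ref{mom}. By stationarity the mean scaled idleness up to time $t$ is at most $T(\theta)t$. So the idleness is tight, and hence so is $\sup_{[0,t]}|\hat W^\eps|$.

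For $\al>0$, Lemma \ref{ssc} and a union bound over $t/\eps^2$ slots show that, with probability tending to one, $\Delta(\eps Q)\le\eta T(\eps W)+\eta$ in all these slots. Since $\eta$ is arbitrary, $\Delta(\eps Q)\to0$ uniformly in probability. Queue $(i,j)$ idles only when $Q_{ij}=0$, so compactness gives the distance conditions of Lemma \ref{tight}. For MW-$0$ they follow from Lemma \ref{faces}(ii).

In (ii), the mean idleness is $T(\theta)t$, and the distance conditions are immediate or follow from Lemma \ref{faces}(i). In both parts, stationarity and the independence of future increments of $X$ from the joint past persist in the limit. Lemma \ref{mom} gives convergence of the means.
\end{proof}

\section{Symmetric traffic}\label{sec5}

The traffic is symmetric throughout this section. Let $\gamma$ be the mean of $T$ for a stationary solution of \SDI0.

\subsection{Comparison of ranked loads}
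For $x=(r,c)$ and $k<n$, let $p_k$ and $p'_k$ be the sums of the $k$ largest coordinates of $r$ and of $c$. Let $p_n=p_n'=T(x)$ and $p_0=p'_0=0$. Write $P(x)\in\R^{2n-1}$ for the resulting vector. Define $G:\R^{2n-1}\to\R^{2n-1}$ by
\[
G_k(p)=\frac{p_{k-1}+p_{k+1}}2,\quad G'_k(p)=\frac{p'_{k-1}+p'_{k+1}}2\quad(k<n),\qquad G_n(p)=p_{n-1}\vee p'_{n-1}.
\]
For $x\in H_+$ we have $P(x)\ge G(P(x))$. Equality in a coordinate $k<n$ means a tie between ranks $k$ and $k+1$. Equality in coordinate $n$ means that a port is empty. The map $G$ is monotone, subadditive and positively homogeneous. The vector $\omega_k=\omega_k'=\sqrt k$ satisfies $\omega>G(\omega)$ in every coordinate, and the vector $\iota_k=\iota_k'=k$ satisfies $\iota\ge G(\iota)$.

Call a c\`adl\`ag path $p$ \emph{feasible} for a path $\xi$ if $p\ge G(p)$ and $p-\xi$ is nonnegative and nondecreasing. Note that $p\ge G(p)$ implies $p\ge0$. Set
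\[
\Lambda_t(\xi)=\inf\{p_n(t):p\text{ is feasible for }\xi\}.
\]
If $p$ is feasible for $\xi$, then $p+\tilde\xi-\xi+C\omega\sup_{[0,\cdot]}|\tilde\xi-\xi|$ is feasible for $\tilde\xi$, for a suitable constant $C$. Thus $\Lambda_t$ is finite and Lipschitz in the uniform norm on $[0,t]$. It is also subadditive and positively homogeneous.

Let $\Xi$ be the process of partial sums of the row and column coordinates of $X$, taken in their original order. It is a Brownian motion with drift $-\theta_0\iota$. By symmetry, reordering the rows and columns changes neither its drift nor its covariance.

\begin{lemma}\label{comp}
$\gamma\le\sup_t\E\Lambda_t(\Xi)$.
\end{lemma}

\begin{proof}
Take a stationary solution of \SDI0. Form the partial sums of $dX$ in the decreasing order of the current loads, breaking ties by index, and integrate. By L\'evy's theorem the result has the law of $\Xi$, and we use the same name for it. Put $p=P(W)$ and $y=p-p(0)-\Xi$.

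Let $k$ range over all $2n-1$ coordinates. On an interval where $p_k>G_k(p)$, $y_k$ is constant. Indeed, if $k<n$, the set of the $k$ heaviest rows or columns is fixed and contains no minimal one. If $k=n$, no port is empty and $L$ is constant.

Let $\tilde p$ be feasible for $p(0)+\Xi$, and suppose that $M=\max_k\sup_{s\le t}(p_k-\tilde p_k)(s)/\omega_k$ is positive. If $p_k(s)>\tilde p_k(s)$, then $y_k(s)>0$, so there is a last time $s'\le s$ at which $p_k=G_k(p)$. Then
\[
(p_k-\tilde p_k)(s)\le(p_k-\tilde p_k)(s')\le G_k(p(s'))-G_k(\tilde p(s'))\le MG_k(\omega).
\]
Hence $M\le M\max_kG_k(\omega)/\omega_k<M$, a contradiction. We conclude that $T(W(t))\le\Lambda_t(p(0)+\Xi)$.

To remove the initial state, fix $\eta\in(0,1)$. The path $(T(W(0))-\eta\theta_0s)^+\iota$ is feasible for $p(0)-\eta\theta_0s\iota$. Also, $\Xi(s)+\eta\theta_0s\iota$ has the law of $(1-\eta)^{-1}\Xi((1-\eta)^2s)$ as a process. Subadditivity gives
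\[
\gamma\le(1-\eta)^{-1}\E\Lambda_{(1-\eta)^2t}(\Xi)+n\,\E(T(W(0))-\eta\theta_0t)^+.
\]
Let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proposition}\label{lower}
i. $\liminf_{\eps\to0}m_*(\eps)\ge\gamma$.

ii. If $\tilde W$ is continuous, adapted and $H_+$-valued, and $\tilde W-X$ is nondecreasing in each coordinate, then $\liminf_{t\to\infty}\E T(\tilde W(t))\ge\gamma$.
\end{proposition}

\begin{proof}
i. Consider any policy, and let $I$ be the set of the $k$ heaviest rows in slot $\tau$. A row loses at most one packet per slot, so
\begin{equation}\label{super}
P_k(W(\tau+1))-P_k(W(\tau))\ge\sum_{i\in I}\Big(\sum_jA_{ij}(\tau+1)-1\Big).
\end{equation}
The same holds for columns. Sum the right-hand sides from any slot $\tau_0$, and let $\Xi^\eps$ be the diffusion scaling of the result. The scaled path $P(W(\tau_0+\cdot))$ is feasible for $\Xi^\eps$, so
\[
\eps\,T\big(W(\tau_0+\lfloor t/\eps^2\rfloor)\big)\ge\Lambda_t(\Xi^\eps).
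\]
The conditional means and limiting covariances of the summands do not depend on the ranking. By the martingale central limit theorem, $\Xi^\eps\To\Xi$ along any sequence of policies, initial laws and slots $\tau_0$. Fatou's lemma gives $\liminf m_*(\eps)\ge\E\Lambda_t(\Xi)$ for every $t$. Now use Lemma \ref{comp}.

ii. Apply the analogue of \eqref{super} along partitions of vanishing mesh. Ties occupy zero time, by the occupation formula, so the sums converge to the ranked stochastic integrals. Thus $P(\tilde W(s+\cdot))$ is feasible for a copy of $\Xi$. It follows that $\E T(\tilde W(s+t))\ge\E\Lambda_t(\Xi)$ for all $s,t$.
\end{proof}

\subsection{Large switches}

\begin{proposition}\label{large}
If $n\sig_0^2=\theta_0=1$, then $\gamma\ge n/2$, and $\gamma/n\to1/2$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Each row dominates a reflecting Brownian motion with variance $1$ and drift $-1$, whose mean tends to $1/2$. This gives the lower bound.

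For the upper bound we construct a process as in Proposition \ref{lower}(ii). Fix $\eta\in(0,1)$ and $\delta>0$, and let $b(x)=2(1/x-1/\delta)^+$. Consider the diffusion on $(0,\infty)$ with unit variance and drift $b-(1-\eta)$. It never reaches $0$. Its stationary law $\nu$ has a log-concave density of order $x^4$ near $0$. Hence $\nu(b)=1-\eta$ and $\nu(b^2)<\infty$. The diffusion has a spectral gap \cite{Bob}, and any number of independent copies have the same gap. The mean of $\nu$ tends to $1/(2-2\eta)$ as $\delta\to0$.

Let $\rho_i$ and $\rho'_j$ be copies driven by the row and column coordinates of $X$, with $\rho(0)=\rho'(0)\sim\nu^{\otimes n}$. Each of the two families has independent members. Let $\beta$ and $\beta'$ be the averages of $b(\rho_i)$ and of $b(\rho'_j)$, and define
\[
z=\int_0^\cdot((\beta'-\beta)^+-\eta)\,ds,\qquad z'=\int_0^\cdot((\beta-\beta')^+-\eta)\,ds,\qquad y=\sup_{[0,\cdot]}(z\wedge z')^-.
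\]
Put $\tilde r_i=\rho_i+z+y$ and $\tilde c_j=\rho_j'+z'+y$. These are nonnegative, and each is pushed at a nonnegative rate. The total rate is $n(\beta\vee\beta'+\dot y)$ for both rows and columns. So $\tilde W=(\tilde r,\tilde c)$ satisfies the hypothesis of Proposition \ref{lower}(ii). With bars denoting averages,
\[
T(\tilde W)/n\le\bar\rho\vee\bar\rho'+R,\qquad R:=z\wedge z'+y\ge0.
\]

Let $\zeta=|\beta-\nu(b)|+|\beta'-\nu(b)|$. Then $\|\zeta\|_{L^2}\le Cn^{-1/2}$, $|\dot R|\le\zeta+\eta$ and $R\dot R\le R(\zeta-\eta)$. Here and below constants do not depend on $n$. The spectral gap, applied to each family, gives
\[
\E[R(t)(\zeta(t)-\E\zeta)]=\int_0^t\E\big[\dot R(s)\,\E(\zeta(t)-\E\zeta\mid\mathcal F_s)\big]ds\le Cn^{-1/2}\int_0^te^{-C'(t-s)}ds.
\]
Therefore
\[
0\le\tfrac12\E R(t)^2\le Cn^{-1/2}t-(\eta-\E\zeta)\int_0^t\E R(s)\,ds.
\]
For large $n$, the time averages of $\E R$ are thus at most $Cn^{-1/2}$. Since $\E[\bar\rho\vee\bar\rho']$ tends to the mean of $\nu$, that mean bounds $\limsup\gamma/n$. Let $\delta\to0$ and then $\eta\to0$.
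\end{proof}

\section{An asymmetric example}\label{sec6}

Let $n=2$ and let $\phi>0$ be small. Take
\begin{equation}\label{data}
\theta=\big((\tfrac13,\,1),\ (\tfrac43-\phi,\,\phi)\big),\qquad\sig_{21}^2=2,\qquad\sig_{11}=\sig_{12}=\sig_{22}=0.
\end{equation}
With $K=U_{12}+U_{22}$, the inclusion gives
\[
dr_1=-\tfrac13dt+dU_{11}+dU_{12},\qquad dr_2=dY+dU_{21}+dU_{22},\qquad dc_2=-\phi\,dt+dK.
\]
Here $Y$ is a Brownian motion with drift $-1$ and variance $2$. So $e^Y$ is a martingale, and tilting by it changes the drift to $+1$.

The idea is as follows. Column 2 drains slowly, so it settles at a level $m$ where it is pushed only at rate $\phi$. A push requires $r_2$ to climb from about $m/2$ to at least $2m$, which has probability about $e^{-3m/2}$. For $\al\le1$ the most likely such climb suffices. For $\al>1$ it does not, because row 1 has received earlier pushes and is still nonempty.

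\begin{proposition}\label{ex}
Let $\ell=\log(1/\phi)$. As $\phi\to0$, the following hold uniformly over stationary solutions of \SDI\al\ with data \eqref{data}.

i. If $0\le\al\le1$, then $\E T(W(0))\ge(2/3-o(1))\ell$.

ii. If $\al>1$, then $\E T(W(0))\le\ell/(3/2+\kappa)+C$, where $\kappa,C>0$ depend only on $\al$.
\end{proposition}

We first note two facts valid for every $\al$. Stationarity gives $\E K(t)=\phi t$. Also,
\begin{equation}\label{r1c2}
r_1\le c_2\quad\text{at all times.}
\end{equation}
Indeed, $r_1-c_2$ has negative drift and is raised only by $U_{11}$, which acts when $r_1\le T/2\le c_2$. So the stationary process $(r_1-c_2)^+$ is nonincreasing, and is strictly decreasing while positive.

\begin{proof}[Proof of part i]
On $F^\al_{11}$,
\begin{equation}\label{F11}
c_2\le2r_2,\qquad3r_1+r_2\le2c_2.
\end{equation}
The first inequality holds because $r_2\ge T/2$. For $\al>0$, the second is equivalent to $q_{22}\ge q_{12}+q_{21}$, which follows from $q_{22}^\al=q_{12}^\al+q_{21}^\al$ and $\al\le1$. For $\al=0$, either $r_1=0$ and $r_2=T\le2c_2$, or $c_1=0$ and $3r_1+r_2\le2T=2c_2$.

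Fix $\eta\in(0,2/3)$, and put
\[
M=(\tfrac23-\eta)\ell,\qquad a=M^{2/3},\qquad d=\tfrac32M+a+6,\qquad t_1=3M+3+d.
\]
For small $\phi$ we have $\phi t_1\le1$. Let $\tau$ be the smaller of $3M+3$ and the first hitting time of $F^\al_{11}$ in $[0,\infty)$. The event
\[
\mathcal E=\{|Y(\tau+s)-Y(\tau)-s|\le a\text{ for }0\le s\le d\}
\]
is independent of $W(0)$. By tilting, $\PP(\mathcal E)\ge\frac12e^{-d-a}$ for large $M$.

We claim that $K(t_1)>1$ on $\mathcal E\cap\{c_2(0)\le M\}$. Suppose otherwise, and let $m=c_2(0)$. Then $|c_2-m|\le1$ on $[0,t_1]$. Until $F^\al_{11}$ is hit, \eqref{r1c2} gives $0\le r_1(t)\le M+1-t/3$. So $W(\tau)\in F^\al_{11}$, and $r_2(\tau)\ge(m-1)/2$ by \eqref{F11}. Let $\tau+s$ be the last visit to $F^\al_{11}$ in $[\tau,\tau+d]$. Then $r_2(\tau+s)\ge(m-1)/2+s-a$, and \eqref{F11} yields
\begin{align*}
3r_1(\tau+d)&\le3r_1(\tau+s)-(d-s)+3\\
&\le2(m+1)-r_2(\tau+s)-(d-s)+3\le\tfrac32m+a+\tfrac{11}2-d<0.
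\end{align*}
This contradiction proves the claim. Since $\E K(t_1)=\phi t_1$,
\[
\PP(c_2(0)\le M)\le2\phi t_1e^{d+a}\to0.
\]
As $T\ge c_2$ and $\eta$ is arbitrary, part i follows.
\end{proof}

\begin{proof}[Proof of part ii]
\emph{Step 1: geometry.} The set $\calM_\al$ is given by $q_{11}^\al+q_{22}^\al=q_{12}^\al+q_{21}^\al$. Setting one entry to zero gives
\begin{equation}\label{four}
\begin{aligned}
&r_1\le c_2/2\ \text{ on }F^\al_{11},&\qquad&r_2=c_2+(r_1^\al+c_2^\al)^{1/\al}\ \text{ on }F^\al_{12},\\
&r_2\le c_2/2\ \text{ on }F^\al_{21},&&r_1\ge2c_2\ \text{ on }F^\al_{22}.
\end{aligned}
\end{equation}
By \eqref{r1c2}, the solution meets $F^\al_{22}$ only at the origin. Hence row 2 is pushed only when $r_2\le c_2/2$.

Next, $2c_2-r_2=2q_{12}+(q_{22}-q_{21})$. If $q_{22}\ge q_{21}$, then
\[
(q_{22}-q_{21})q_{22}^{\al-1}\le q_{22}^\al-q_{21}^\al\le q_{12}^\al.
\]
Moreover $q_{12}\le r_1$ and $q_{22}\ge c_2-r_1$. Since $\al>1$, there is therefore $\delta=\delta(\al)\in(0,1/2)$ such that
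\begin{equation}\label{bend}
(r,c)\in D_\al,\quad r_1\le\delta c_2\qquad\Longrightarrow\qquad r_2\ge2c_2-\tfrac52r_1.
\end{equation}

\emph{Step 2: the cost of a push.} Let $\mathcal A_k$ be the event that the support of $dK$ contains a time $t_0\in[0,1]$ with $m:=c_2(t_0)\in[k,k+1)$. We show that, uniformly in small $\phi$,
\begin{equation}\label{cost}
\PP(\mathcal A_k)\le Ce^{-(3/2+\kappa)k}.
\end{equation}
Fix a small $\eta>0$, to be chosen in terms of $\al$, and assume $\phi\le\eta$ and $k\ge1/\eta$. Until the end of this step, $C$ does not depend on $\eta$. The process $Z(t)=Y(0)-Y(-t)$, $t\ge0$, has the law of $Y$. Consider the conditions
\begin{equation}\label{good}
\sup_{[0,1]}|Y-Y(0)|\le\eta k,\qquad Z(t)<-t/2\ \text{ for }t\ge40k,\qquad\sup Z\le(\tfrac32+\eta)k.
\end{equation}
The first fails with a probability that decays faster than any exponential in $k$. The exponential martingales $e^{Z(t)/4+3t/16}$ and $e^{Z(t)}$ bound the other two failure probabilities by $e^{-5k/2}$ and $e^{-(3/2+\eta)k}$.

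Suppose that $\mathcal A_k$ and \eqref{good} hold. Then $W(t_0)\in F^\al_{12}$, so $r_2(t_0)\ge2m$. Let $s_0<t_0$ be the last time at which $r_2\le c_2/2$. It is finite, since otherwise $r_2(s)\to\infty$ as $s\to-\infty$, contrary to stationarity. Row 2 is not pushed on $(s_0,t_0]$, so
\begin{equation}\label{climb}
Y(t_0)-Y(s_0)\ge\tfrac32m+\big(r_2(t_0)-2m\big)+\tfrac12\big(m-c_2(s_0)\big).
\end{equation}
Since $c_2(s)+\phi s$ is nondecreasing, $m-c_2(s_0)\ge-\phi(t_0-s_0)$. The first two conditions in \eqref{good} now force $-40k<s_0<0$, and then
\begin{equation}\label{high}
Z(-s_0)\ge(\tfrac32-C\eta)k.
\end{equation}
The third condition, \eqref{climb} and the equation of $F^\al_{12}$ give
\[
r_2(t_0)\le(2+C\eta)k,\qquad\sup_{[s_0,t_0]}|c_2-k|\le C\eta k,\qquad r_1(t_0)\le C\eta^{1/\al}k.
\]

Let $s\in[s_0\vee(-\delta k),0]$. Row 1 drains at rate at most $1/3$, so $r_1(s)\le(\delta/3+C\eta^{1/\al})k$. For small $\eta$, \eqref{bend} applies and gives $r_2(s)\ge(2-5\delta/6-C\eta^{1/\al})k$. Hence, for small $\eta$,
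\[
Z(-s)\le r_2(t_0)-r_2(s)+\eta k\le\tfrac9{10}\delta k.
\]
By \eqref{high}, this forces $s_0<-\delta k$. We have shown that
\[
Z(\delta k)\le\tfrac9{10}\delta k\qquad\text{and}\qquad\sup_{t\ge\delta k}Z(t)\ge(\tfrac32-C\eta)k.
\]
By the Markov property and tilting, the probability of this event is at most
\[
e^{-(3/2-C\eta)k}\,\E\big[e^{Z(\delta k)};Z(\delta k)\le\tfrac9{10}\delta k\big]\le e^{-(3/2-C\eta+\delta/400)k}.
\]
Choosing $C\eta<\delta/400$ proves \eqref{cost}.

\emph{Step 3: the mean.} By stationarity, the support of $dK$ has a last point $-t$ in $(-\infty,0]$. At that time $c_2(-t)=c_2(0)+\phi t$. Summing \eqref{cost} over levels and unit time intervals gives
\[
\PP(c_2(0)>x)\le C\sum_{j\ge0}e^{-(3/2+\kappa)(x+\phi j)}\le C\phi^{-1}e^{-(3/2+\kappa)x}.
\]
Thus $\E c_2\le\ell/(3/2+\kappa)+C$ and $\E c_2^2\le C\ell^2$. Looking back to the last time at which $r_2\le c_2/2$ gives
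\[
\E r_2\le\tfrac12\E c_2+\E\sup_{t\ge0}(Z(t)+\phi t/2)\le\tfrac12\E c_2+C.
\]
Finally, let $f=(r_1-c_2/2)^+$. By \eqref{four}, $df\le-\frac141_{\{f>0\}}dt+\frac12dK$ for small $\phi$. Stationarity yields $\PP(f>0)\le2\phi$. Since $f\le c_2$, it follows that $\E f\le C\ell\sqrt\phi$. Hence $\E T=\E r_1+\E r_2\le\E c_2+C$.
\end{proof}

\section{Proof of main results}\label{sec7}

\begin{proof}[Proof of Theorem \ref{th1}]
Proposition \ref{lim}(i) provides stationary solutions for each $\al>0$. Part (ii) of that proposition then provides one for $\al=0$, with finite mean. Its law is unique by Proposition \ref{uniq}. All limit points in parts ii and iii of the theorem are thereby identified, and Proposition \ref{lim} gives convergence of the means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Since $m_*\le m_\al$, Theorem \ref{th1} gives $\limsup m_*(\eps)\le\gamma$. Proposition \ref{lower}(i) gives the reverse bound. By Brownian scaling, $\gamma$ is $n\sig_0^2/\theta_0$ times its value in Proposition \ref{large}, which proves the assertions about $g_n$.
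\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Proposition \ref{ex}, we can fix $\phi$ and a number $M$ with the following property for the data \eqref{data}. Every stationary solution of \SDI{\al'} has $\E T\le M-2$, and every stationary solution of \SDI\al\ has $\E T\ge M+2$.

Choose a positive matrix $d$ with $w(d)=\theta$. For an integer $b\ge1$, put $v=b/4-1/8$ and $\lambda^\eps_{ij}=\frac12-\eps vd_{ij}$. Let $A_{21}$ equal $b$ with probability $\lambda^\eps_{21}/b$, and $0$ otherwise. Let the other three arrival variables be Bernoulli with means $\lambda^\eps_{ij}$. The limiting input has drift $-v\theta$. Its variance is $2v$ at queue $(2,1)$ and $1/4$ at the other queues.

The time change $t\mapsto t/v$ leaves stationary means unchanged. It turns these data into \eqref{data}, except that the three zero variances become $1/(4v)$. By Proposition \ref{lim}(ii), for large $b$ all stationary solutions satisfy $\E T\le M-1$ in the case of $\al'$, and $\E T\ge M+1$ in the case of $\al$. Fix such a $b$ and apply Proposition \ref{lim}(i).
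\end{proof}

\begin{remark}\label{finite}
The same example works on a long finite horizon, with the switch started empty. The drift inequality in Lemma \ref{ssc} then gives its bound uniformly in time. Summing \eqref{cubic} gives, for $t\ge1$,
\[
\E V(\hat W^\eps(t))^3+C'\int_0^t\E V(\hat W^\eps(s))^2ds\le Ct.
\]
Through \eqref{bal}, this also bounds the mean idleness. By Lemma \ref{tight}, the limits as $\eps\to0$ solve the inclusion from $0$. They obey the same bound, and $\int_0^t\E T\,ds$ converges along the subsequence. Shift such a limit by an independent uniform time in $[0,t]$, and let $t\to\infty$. Lemma \ref{tight} now produces stationary solutions, again with convergence of the means. Hence, for every sufficiently large $t$, the upper limit of $\int_0^t\E T(\hat W^\eps(s))\,ds$ under MW-$\al'$ is strictly smaller than its lower limit under MW-$\al$.
\end{remark}

\end{document}
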